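\documentclass[12pt,leqno]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{subcor}[subsubsection]{Corollary}
\newtheorem{subprop}[subsubsection]{Proposition}
\newtheorem{sublem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{subrem}[subsubsection]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Lang's bound for general forms\\ over power series rings in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is an old question whether $k((x_1,\dots,x_n))$ is a $C_{i+n}$ field when $k$ is a $C_i$ field. We prove a partial result, valid for all $n$ and with the exact conjectured bound: in characteristic zero, the forms of degree $d$ in more than $d^{i+n}$ variables that have no nontrivial zero make up a set of infinite codimension. The same holds for systems of forms, and inside every algebraic family, so that arbitrary singularities may be imposed. We do not prove that the exceptional set is empty.\smallskip\\
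{\slshape 2020 Mathematics Subject Classification:} 11E76, 13B40, 13F25, 12L10.
\end{abstract}

\section{Introduction}

\subsection{Notations}\label{notations}
We fix a field $k$ and integers $n\geq1$, $d\geq1$, $i\geq0$. We write $R=k[[x]]=k[[x_1,\dots,x_n]]$, with maximal ideal $\m$ and fraction field $K$. One of the following conditions is assumed throughout:
\begin{itemize}
\item[(a)] $k$ is a $C_i$ field of characteristic zero;
\item[(b)] $k$ is algebraically closed of characteristic $p>0$, $p$ does not divide $d$, and $i=0$.
\end{itemize}
In both cases $k$ is infinite and perfect.

A \emph{system of type $(r,N)$} over a ring is a list of $r$ forms of degree $d$ in $N$ variables. A system over a domain is \emph{isotropic} if its members have a common nonzero zero over the fraction field, and \emph{anisotropic} otherwise. The problem of extending Lang's transition theorems \cite{Lang} to $K$ is to decide whether all systems of type $(r,N)$ over $R$ with $N>rd^{i+n}$ are isotropic. We call it \emph{Lang's problem}. \emph{It is not settled in full here}: we show that the answer is positive for all systems outside a set of infinite codimension.

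To state this, let $z=(z_1,\dots,z_s)$ be further indeterminates, and let $k[x,z]^h\subset k[[x,z]]$ be the henselization of $k[x,z]$ at the origin. If $F$ is a system over $k[x,z]^h$ and $f\in\m R^s$, substituting $f$ for $z$ gives a system $F_f$ over $R$. For $L\geq0$, let $J_L$ be the affine space over $k$ of $s$-tuples of polynomials in $x$ of degree $\leq L$ without constant term. For $L\geq1$ we have $J_L=J_{L-1}\times H_L$, where $H_L$ is the space of $s$-tuples of forms of degree $L$. The truncation of $f$ is a point $j_L(f)\in J_L(k)$.\medskip

Here is the main theorem.

\begin{thm}\label{main}
Let $F$ be a system of type $(r,N)$ over $k[x,z]^h$, with $N>rd^{i+n}$. Let $\Sigma$ be the set of $f\in\m R^s$ such that $F_f$ is anisotropic, and let $\Sigma_L\subset J_L$ be the Zariski closure of $j_L(\Sigma)$.
\begin{enumerate}
\item For all $L\geq0$, $\Sigma_L$ has codimension at least $L$ in $J_L$.
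\item For all $L\geq1$ and $a\in J_{L-1}(k)$, there is a dense open subset $U\subset H_L$ such that $F_f$ is isotropic whenever $j_L(f)\in\{a\}\times U(k)$.
\end{enumerate}
\end{thm}

In (ii), the condition bears only on the terms of degree $L$. Those of lower degree are prescribed at will, and those of higher degree are arbitrary.

\begin{subcor}[all systems]\label{all}
Let $F$ be any system of type $(r,N)$ over $R$, with $N>rd^{i+n}$, and let $L\geq1$. Let $G$ be a system of the same type with coefficients in $\m^L$. Then $F+G$ is isotropic as soon as the class of $G$ modulo $\m^{L+1}$ avoids a hypersurface depending only on $F$ and $L$.

In particular, the isotropic systems of type $(r,N)$ contain a dense open set for the $\m$-adic topology.
\end{subcor}

\begin{proof}
Let $s$ be the number of coefficients of a system of type $(r,N)$, and let $c\in k^s$ be the vector of constant terms of the coefficients of $F$. Apply \ref{main}\,(ii) to the system with coefficient vector $c+z$.
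\end{proof}

The perturbations in \ref{all} usually destroy the singularities of $F$. This can be avoided:

\begin{subcor}[systems with constraints]\label{constraints}
Let $P$ be a finite set of polynomials in $k[x,w]$, where $w=(w_1,\dots,w_m)$, and let $\bar w\in R^m$ satisfy $P(x,\bar w)=0$. Let $F$ be a system of type $(r,N)$ over $k[x,w]$, with $N>rd^{i+n}$. Then there are $s\geq0$, $W\in(k[x,z]^h)^m$ and $f_0\in\m R^s$ with
\[
P(x,W)=0\qquad\text{and}\qquad W(x,f_0)=\bar w,
\]
such that the conclusions of Theorem \textup{\ref{main}} hold for the set of $f\in\m R^s$ for which $F(x,W(x,f))$ is anisotropic.
\end{subcor}

\begin{proof}
By Popescu's theorem \cite{Popescu}, $R$ is a filtered colimit of smooth $k[x]$-algebras. Hence the map $k[x,w]/(P)\to R$ factors through a smooth $k[x]$-algebra $B$. The henselization of $B$ at the preimage of $\m$ is isomorphic over $k[x]$ to some $k[x,z]^h$, and $B\to R$ factors through it. Let $W$ be the image of $w$ in $k[x,z]^h$, let $f_0$ be the image of $z$ in $R$, and apply \ref{main} to $F(x,W)$.
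\end{proof}

In the next result, the family may depend in an arbitrary way on one of the variables. We write $x=(t,y)$, with $y=(y_1,\dots,y_{n-1})$.

\begin{thm}\label{second}
Let $F$ be a system of type $(r,N)$ over $k[[t]][y,z]$, with $N>rd^{i+n}$. There is a dense open subset $U\subset\mathbb{A}^s_k$ such that $F_f$ is isotropic for every $f\in R^s$ with $f(0)\in U(k)$.
\end{thm}

For $n=1$ and $s=0$ this is Greenberg's transition theorem. For $n=2$ it allows us to leave a system unchanged along any given curve, to any given order:

\begin{subcor}[two variables]\label{two}
Assume $n=2$. Let $F$ be a system of type $(r,N)$ over $R$, with $N>rd^{i+2}$, and let $g\in R$ be nonzero. Then $F+gG$ is isotropic for every system $G$ of type $(r,N)$ over $R$ whose reduction modulo $\m$ avoids a hypersurface depending only on $F$ and $g$.
\end{subcor}

\begin{proof}
After a linear change of variables, Weierstrass preparation gives $g=eQ$, with $e\in R^\times$ and $Q\in k[[t]][y]$ a distinguished polynomial. By Weierstrass division, $F=F_0+QF_1$, where $F_0$ has coefficients in $k[[t]][y]$. Thus $F+gG=F_0+Q(F_1+eG)$. Apply \ref{second} to $F_0+QZ$, where $Z$ is the system whose coefficients are the indeterminates $z$.
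\end{proof}

\subsection{Related results}
The case $n=1$ of Lang's problem is due to Greenberg \cite{Greenberg}. For $n=2$ and $k=\mathbb{C}$, the conjectured bound is known for diagonal forms, by an argument of Choi, Dai, Lam and Reznick \cite{CDLR}; the question for arbitrary forms is raised by Colliot-Th\'el\`ene, Gille and Parimala in \cite{CTGP}. For a single quadratic form, see \cite{CTOP} and \cite{Hu}.

Systems whose coefficients are algebraic over $k(x)$, or over $k((t))(y)$, are covered by the theorems of Lang, Nagata \cite{Nagata} and Greenberg. They show that isotropic systems are dense. What is added here is control of whole neighbourhoods, hence of systems whose coefficients are arbitrary series from some order on.

Properties holding outside a set of infinite codimension are those which Tougeron \cite{Tougeron} calls true ``in general''. Parametrizations as in \ref{constraints} go back to P\l oski \cite{Ploski}. The device of replacing general constants by power series also occurs in the work of Parusi\'nski and Rond \cite{PR}. The use of ultrapowers together with a lifting theorem follows Becker, Denef, Lipshitz and van den Dries \cite{BDLD} and Moret-Bailly \cite{MB}.

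\subsection{Organization of the paper}
Section \ref{basic} collects three classical tools. It then states a technical result, the formal section theorem \ref{formal}, and derives Theorem \ref{main} from it. Theorem \ref{formal} is proved in Section \ref{proofformal}. Section \ref{appl} contains the proof of Theorem \ref{second}, and explains how far our estimate is from a complete solution.

\section{Basic constructions}\label{basic}

\subsection{Counting coefficients}
The first lemma is the argument of Tsen and Lang, written over an arbitrary ring.

\begin{sublem}\label{count}
Let $B$ be a ring, and let $F$ be a system of type $(r,N)$ over $B[y_1,\dots,y_m]$, with $N>rd^{j+m}$. There is a system $F^\flat$ over $B$, of type $(r',N')$ with $N'>r'd^{j}$, having the following property: for every $B$-algebra $B'$, each nonzero zero of $F^\flat$ in $B'^{N'}$ gives a nonzero zero of $F$ in $B'[y]^N$.
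\end{sublem}

\begin{proof}
Let $D$ bound the degrees in $y$ of the coefficients of $F$. Replace each unknown by a polynomial in $y$ of degree $\leq M$ with unknown coefficients, and expand in powers of $y$. We obtain a system with
\[
N'=N\binom{M+m}{m},\qquad r'=r\binom{dM+D+m}{m}.
\]
As $M\to\infty$, the ratio $N'/r'$ tends to $N/(rd^m)>d^j$, so any large $M$ will do.
\end{proof}

We say that a field $\kappa$ has property $P_j$ if every system of type $(r,N)$ over $\kappa$ with $N>rd^j$ is isotropic. Recall that $d$ is fixed.

\begin{subprop}\label{fields}\
\begin{enumerate}
\item A $C_j$ field has property $P_j$, and so do its ultrapowers.
\item A separably closed field of characteristic $p>0$ not dividing $d$ has property $P_0$.
\item If $\kappa$ has property $P_j$, then $\kappa((t))$ has property $P_{j+1}$.
\end{enumerate}
\end{subprop}

\begin{proof}
(i) The first assertion is the Lang--Nagata theorem \cite{Nagata}. The second follows from \L o\'s' theorem.

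(ii) Setting some variables equal to zero, we may assume $N=r+1$. The zero scheme of the system in $\mathbb{P}^r$ supports the localized top Chern class of $\mathcal{O}(d)^{\oplus r}$, which is a zero-cycle class of degree $d^r$ \cite[14.1]{Fulton}. Hence it has a closed point of degree prime to $p$. Over a separably closed field, such a point is rational.

(iii) This is Greenberg's argument. Let $F$ be a system of type $(r,N)$ over $\kappa[[t]]$ with $N>rd^{j+1}$, and let $X\subset\mathbb{P}^{N-1}_{\kappa[[t]]}$ be its zero scheme. For $M\geq1$, choose a system over $\kappa[t]$ congruent to $F$ modulo $t^M$. By \ref{count} it has a nonzero zero in $\kappa[t]^N$, which we may assume not divisible by $t$. So $X(\kappa[t]/t^M)\neq\emptyset$ for all $M$. Now a scheme of finite type over a complete discrete valuation ring, having points modulo all powers of the maximal ideal, has an integral point (\cite{Greenberg}; see \cite[\S1]{MB} for the formulation with schemes). Thus $X(\kappa[[t]])\neq\emptyset$.
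\end{proof}

\subsection{Specialization}
We shall substitute power series into a zero of a system. This may make all of its coordinates vanish, a difficulty which is removed by the following form of the Lang--Nishimura lemma.

\begin{sublem}\label{LN}
Let $B$ be a regular local ring, $\varphi:B\to K$ a ring homomorphism, and $F$ an isotropic system over $B$. Then $\varphi(F)$ is isotropic.
\end{sublem}

\begin{proof}
Localizing at $\ker\varphi$, we are reduced to showing that $F$ is isotropic over the residue field of $B$. We use induction on $\dim B$, the case of dimension zero being empty of content. Let $\pi$ be a regular parameter. A nonzero zero of $F$ in $B^N$ can be divided by a power of $\pi$ so as to remain nonzero modulo $\pi$. Hence $F$ is isotropic over the regular local ring $B/\pi B$.
\end{proof}

\subsection{Formal sections}\label{setup}
Let $A$ be one of the rings $k$ and $k[[t]]$, with maximal ideal $\m_A$, and put $\varepsilon=\dim A\in\{0,1\}$. Let $T=\Spec C$ be a smooth connected affine $k$-scheme. A point $h\in T(k)$ defines a $k$-point of the closed fibre of $\Spec(A\otimes_kC)$ over $A$. We denote by $\Oh_h$ the completed local ring at that point. It is a power series ring over $A$.

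\begin{thm}[formal section theorem]\label{formal}
With the notations of \textup{\ref{setup}}, let $G$ be a system of type $(r',N')$ over $A\otimes_kC$, with $N'>r'd^{i+\varepsilon}$. There is a dense open subset $U\subset T$ such that, for each $h\in U(k)$, the system $G$ has a zero in $\Oh_h^{N'}$ one of whose coordinates is a unit.
\end{thm}

We postpone the proof to Section \ref{proofformal}.

\subsection{Proof of Theorem \ref{main} (from Theorem \ref{formal})}
Both assertions will follow from the next statement.

\begin{subprop}\label{step}
Let $F$ be as in Theorem \textup{\ref{main}}, let $L\geq1$, and let $Y\subset J_{L-1}$ be a smooth connected affine locally closed subscheme. There is a dense open subset $U\subset Y\times H_L$ such that $F_f$ is isotropic whenever $j_L(f)\in U(k)$.
\end{subprop}

\begin{proof}
Put $T=Y\times H_L=\Spec C$. Let $\zeta\in C[x]^s$ be the tautological tuple of polynomials given by the inclusion $T\subset J_L$. It has no constant term, so substituting $\zeta$ for $z$ defines a homomorphism
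\[
k[[x,z]]\longrightarrow C[[x]]\subset k(T)[[x]].
\]
Let $F_\zeta$ be the image of $F$. By the universal property of henselizations, $k[x,z]^h$ is mapped into the henselization of $k(T)[x]$ at the origin. Therefore the coefficients of $F_\zeta$ generate a finite extension $E$ of $k(T)(x)$, contained in $\Frac k(T)[[x]]$. Let $e$ be its degree.

\emph{Step 1: choice of $U$.} Write the unknowns and the equations of $F_\zeta$ in a basis of $E$ over $k(T)(x)$, and clear denominators. This gives a system $F'$ of type $(er,eN)$ over $C[x]$. For each field extension $\Lambda$ of $k(T)$, the zeros of $F'$ in $\Lambda(x)^{eN}$ correspond to the zeros of $F_\zeta$ in $E_\Lambda^N$, where
\[
E_\Lambda=E\otimes_{k(T)(x)}\Lambda(x).
\]
Since $eN>er\,d^{i+n}$, we can apply \ref{count} to $F'$, with $m=n$ and $j=i$. We then apply Theorem \ref{formal}, with $A=k$, to the resulting system over $C$. This provides $U$.

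\emph{Step 2: a zero near a point of $U$.} Let $h\in U(k)$, and put $\Lambda=\Frac\Oh_h$. This is an extension of $k(T)$. By construction, $F'$ has a nonzero zero in $\Oh_h[x]^{eN}$, so $F_\zeta$ has one in $E_\Lambda^N$.

The natural map $k(T)[[x]]\otimes_{k(T)}\Lambda\to\Lambda[[x]]$ is injective, as one sees by choosing a basis of $\Lambda$ over $k(T)$. Hence $E\otimes_{k(T)}\Lambda$, and its localization $E_\Lambda$, embed in $\Frac\Lambda[[x]]$. The image of $E_\Lambda$ is generated over $\Lambda(x)$ by the coefficients of $F_\zeta$, and these belong to $C[[x]]\subset\Oh_h[[x]]$. So this image lies in $\Frac\Oh_h[[x]]$. We conclude that $F_\zeta$ is isotropic over the regular local ring $\Oh_h[[x]]$.

\emph{Step 3: substitution.} Suppose that $j_L(f)=h$, and let $a\in Y(k)$ be the first component of $h$. As $\m^L$ is generated by the monomials of degree $L$, we can write
\[
f=a+\sum_{|\alpha|=L}g_\alpha x^\alpha,\qquad g_\alpha\in R^s.
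\]
Then $(a,(g_\alpha))$ is an $R$-valued point of $T$ which reduces to $h$ modulo $\m$. It induces a continuous $k[[x]]$-algebra homomorphism $\varphi:\Oh_h[[x]]\to R$ with $\varphi(\zeta)=f$. By continuity, $\varphi(F_\zeta)=F_f$. This system is isotropic by \ref{LN}.
\end{proof}

Assertion (ii) of Theorem \ref{main} is the case $Y=\{a\}$.

We prove (i) by induction on $L$; there is nothing to show for $L=0$. Since $k$ is perfect, $\Sigma_{L-1}$ is a finite union of smooth connected affine locally closed subschemes $Y$. For each of them, let $U_Y$ be given by \ref{step}. Then $j_L(\Sigma)$ is contained in the union of the sets $(Y\times H_L)\smallsetminus U_Y$. Consequently, either $\Sigma_L$ is empty or
\[
\dim\Sigma_L\leq\dim\Sigma_{L-1}+\dim H_L-1.
\]
Thus the codimension increases by at least one at each step.\qed

\section{Proof of Theorem \ref{formal}}\label{proofformal}

We keep the notations of \ref{setup} and \ref{formal}. Put $C_A=A\otimes_kC$, and let $X\subset\mathbb{P}^{N'-1}_{C_A}$ be the zero scheme of $G$. Call $h\in T(k)$ \emph{good} if the $C_A$-scheme $X$ has an $\Oh_h$-valued point. Since $\Oh_h$ is local, our task is to show that the points which are not good are not Zariski dense in $T$.

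\subsection{A smooth scheme mapping to $X$}

\begin{subprop}\label{smooth}
Let $\kappa$ be an extension of $k(T)$ with property $P_i$. In case \textup{(b)}, assume that $\kappa$ is separably algebraic over $k(T)$. Then there is a smooth $C_A$-algebra $B$, together with a $C_A$-morphism $\Spec B\to X$ and a $C$-algebra homomorphism $B/\m_AB\to\kappa$.
\end{subprop}

\begin{proof}
Let $V$ be the localization of $C_A$ at the prime ideal $\m_AC_A$. If $A=k$, then $V=k(T)$, and we put $V'=\kappa$. If $A=k[[t]]$, then $V$ is a discrete valuation ring with uniformizer $t$ and residue field $k(T)$, and we put $V'=\kappa[[t]]$. In both cases we have an injective local homomorphism $V\to V'$.

By the hypothesis and \ref{fields}\,(iii), the field $\Frac V'$ has property $P_{i+\varepsilon}$. So $G$ is isotropic over $V'$, and therefore $X(V')\neq\emptyset$.

We claim that $V'$ is a filtered colimit of smooth $V$-algebras. For $A=k$, this holds because $\kappa/k(T)$ is separable. For $A=k[[t]]$ we use N\'eron desingularization \cite{Stacks}: an extension of discrete valuation rings has this property if its ramification index is one and the extensions of residue fields and of fraction fields are separable.

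Only the last condition, in case (b), needs checking. Choose a separating transcendence basis $\tau_1,\dots,\tau_b$ of $k(T)/k$. Then $\Frac V$ is finite separable over $k((t))(\tau)$. As $k$ is perfect, $(t,\tau_1,\dots,\tau_b)$ is a $p$-basis of $\Frac V$. The derivations $\partial/\partial\tau_j$ extend to $\kappa$, and then coefficientwise to $\kappa((t))$. Together with $\partial/\partial t$, they show that this $p$-basis remains $p$-independent in $\kappa((t))$. So the extension is separable, and the claim follows.

Since $X$ is of finite presentation, our $V'$-point factors through the spectrum of a smooth $V$-algebra $B_1$. Finally, $V$ is the filtered colimit of the rings $C_A[1/c]$, for $c\notin\m_AC_A$. Hence, for a suitable $c$, we have $B_1=B\otimes_{C_A[1/c]}V$ with $B$ smooth over $C_A[1/c]$, and the morphism to $X$ comes from $\Spec B$. Reducing the composite $B\to B_1\to V'$ modulo $\m_A$ gives the required map to $\kappa$.
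\end{proof}

\begin{sublem}\label{lift}
Let $B$ be as in \textup{\ref{smooth}}, and put $S=\Spec(B/\m_AB)$. Every point in the image of $S(k)\to T(k)$ is good.
\end{sublem}

\begin{proof}
A $k$-point of $S$ over $h$ is a $C_A$-algebra homomorphism from $B$ to the residue field of $\Oh_h$. It lifts to $\Oh_h$, because $B$ is smooth over $C_A$ and $\Oh_h$ is complete. Compose the lift with $\Spec B\to X$.
\end{proof}

\subsection{End of the proof in case (b)}
Let $\kappa$ be a separable closure of $k(T)$. It has property $P_0$ by \ref{fields}\,(ii), so \ref{smooth} applies. The scheme $S$ of \ref{lift} is nonempty and smooth over $T$, so its image is a dense open subset $U$. Since $k$ is algebraically closed, every point of $U(k)$ lifts to $S(k)$, and is therefore good.\qed

\subsection{End of the proof in case (a)}
Here $k$-points of $T$ need not lift to $S(k)$, and we adapt $\kappa$ to the points under study. Let $I\subset T(k)$ be the set of points which are not good, and suppose that it is Zariski dense. As $T$ is irreducible, there is an ultrafilter $\mathcal{U}$ on $I$ containing $I\cap U(k)$ for every dense open $U\subset T$.

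Let $\kappa=k^I/\mathcal{U}$ be the ultrapower of $k$. By the choice of $\mathcal{U}$, the homomorphism
\[
C\longrightarrow\kappa,\qquad c\longmapsto\bigl[c(h)\bigr]_{h\in I}
\]
is injective. So $\kappa$ is an extension of $k(T)$, and it has property $P_i$ by \ref{fields}\,(i).

Let $B$ be given by \ref{smooth}, and choose a presentation
\[
B/\m_AB=C[v_1,\dots,v_l]/(Q_1,\dots,Q_m).
\]
The polynomials $Q_j$ have a common zero in $\kappa^l$. By \L o\'s' theorem, their specializations at $h$ have a common zero in $k^l$ for all $h$ in some member of $\mathcal{U}$. Such points $h$ are good by \ref{lift}, contrary to the definition of $I$.\qed

\section{Application: one unrestricted variable}\label{appl}

\subsection{Proof of Theorem \ref{second}}
Take $A=k[[t]]$ and $T=\Spec k[z]$, so that $F$ is a system over $(A\otimes_kk[z])[y]$. Apply \ref{count} with $m=n-1$ and $j=i+1$. We get a system $F^\flat$ over $A[z]$, to which Theorem \ref{formal} applies with $\varepsilon=1$. Let $U$ be the resulting open set.

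For $h\in U(k)$ we have $\Oh_h=A[[z-h]]$, and $F$ has a nonzero zero in $\Oh_h[y]^N$. In particular, $F$ is isotropic over the regular local ring $k[[t,y,z-h]]$. If $f\in R^s$ satisfies $f(0)=h$, then $z\mapsto f$ defines a homomorphism from this ring to $R$ which takes $F$ to $F_f$. By \ref{LN}, $F_f$ is isotropic.\qed

\subsection{What remains of Lang's problem}
We end by indicating which improvement of \ref{main}\,(i) would give a complete solution.

\begin{subrem}
Suppose that $F$ is an anisotropic form over $R$ in $N>d^{i+n}$ variables. Let $x_0$ be a new indeterminate, and let $u^{(0)},\dots,u^{(d-1)}$ be disjoint sets of $N$ variables. For every form $G$ of degree $d$ over $R[[x_0]]$ in these $dN$ variables, the form
\[
\sum_{j=0}^{d-1}x_0^{\,j}\,F\bigl(u^{(j)}\bigr)+x_0^{\,d}\,G
\]
is anisotropic. Indeed, evaluate it at a vector of $K[[x_0]]^{dN}$ not divisible by $x_0$. The nonzero terms of the first sum have valuations which are distinct modulo $d$, and one of these valuations is less than $d$, so the value is nonzero.

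Since $dN>d^{i+n+1}$, a counterexample in $n$ variables therefore yields, in $n+1$ variables and for the family of all forms used in \ref{all}, the estimate $\codim\Sigma_L=O(L^{n})$. It follows that Lang's problem, for all numbers of variables at once, is equivalent to the assertion that for every $n$ the ratio $\codim\Sigma_L/L^{n-1}$ is unbounded in the families of \ref{all} (the empty set having infinite codimension). Theorem \ref{main} gives only $\codim\Sigma_L\geq L$.
\end{subrem}

\end{document}
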